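\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\calw}{{\mathcal W}}
\newcommand{\SL}{SL(2,\RR)}
\newcommand{\zeros}{\{E\in\RR:\gamma(E)=0\}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}[lemma]{Corollary}
\newtheorem*{kotani}{Kotani's theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Uniform Lyapunov exponents and spectrum of measure zero]
{Uniform Lyapunov exponents and spectrum of measure zero: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Lenz says that the spectrum of a strictly ergodic discrete
Schr\"odinger operator is the zero set of the Lyapunov exponent exactly when
the transfer matrices are uniform at all energies, and that the exponent is
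then continuous. We derive this from elementary estimates on the norm of a
product of two transfer matrices. As in the original work, Kotani's theorem
then gives Cantor spectrum of measure zero for aperiodic subshifts.

The proof constructs no stable or unstable directions, and it needs neither
generalized eigenfunctions nor decay of Green functions.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Let $T$ be a homeomorphism of a compact metric space $\Omega$ and let
$f:\Omega\to\RR$ be continuous. We study the operators on $\ell^2(\ZZ)$
given by
\begin{equation}\label{family}
(H_\omega u)(n)=u(n+1)+u(n-1)+f(T^n\omega)u(n),\qquad \omega\in\Omega.
\end{equation}
If all orbits are dense, then each $H_\omega$ is a strong limit of translates
of any other, so that all of them have the same spectrum $\Sigma$. The models
of quasicrystals arise when $\Omega$ is a subshift over a finite set of real
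numbers and $f(\omega)=\omega(0)$.

For many aperiodic subshifts $\Sigma$ is a Cantor set of Lebesgue measure
zero. By a theorem of Kotani \cite{Kot}, the Lyapunov exponent $\gamma$ of
such a model is positive almost everywhere. The issue is therefore whether
\begin{equation}\label{equality}
\Sigma=\zeros.
\end{equation}
This equality was first obtained through trace maps, for Sturmian potentials
in \cite{Sut,BIST} and for classes of substitutions in \cite{BBG,BG}. Lenz
\cite{Len} then proved that, over a strictly ergodic system,
\eqref{equality} is equivalent to uniform convergence in the definition of
$\gamma$. His proof rests on theorems of Furman \cite{Fur} on continuous
diagonalization of cocycles and on continuity of the exponent, together with
generalized eigenfunctions and Combes--Thomas estimates.

Today the result is usually derived from the theory of uniform hyperbolicity
(see \cite[Section 1]{DL2}). One shows that uniform exponential growth yields
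a continuous invariant splitting \cite{Yoc,Len3}, and one proves Johnson's
theorem \cite{Joh} that such a splitting exists exactly off the spectrum. The
simplest self-contained treatments of these steps known to us are those of
Zhang \cite{Zha} and of Damanik, Fillman, Lukic and Yessen \cite{DFLY}, the
latter written for CMV matrices. Both construct the splitting.

Our aim is to show that the splitting can be left out. Let $A$ and $B$ be the
transfer matrices across two adjacent intervals. We use two facts.
\begin{itemize}
\item If $\|BA\|\geq3\max\{\|A\|,\|B\|\}$ for all adjacent intervals of one
fixed length, then the energy lies outside $\Sigma$.
\item If the energy lies outside $\Sigma$, then $\|BA\|/(\|A\|\|B\|)$ is
bounded away from zero, whatever the two lengths are.
\end{itemize}
Each takes a few lines to prove. The first applies as soon as the growth is
uniform and exponential. The second makes the logarithm of the norm additive
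up to a constant, and this gives uniformity and continuity together.

Section \ref{notation} fixes the notation and states the results. Section
\ref{key} proves the two facts and a standard averaging lemma. Section
\ref{proofs} deduces Lenz's theorem and, as a by-product, the known criteria
for uniformity over subshifts. Section \ref{further} compares the argument
with earlier ones and records where its ideas come from.

\section{Notation and Results}\label{notation}

We call $(\Omega,T)$ \emph{strictly ergodic} if every orbit is dense
(minimality) and there is exactly one invariant probability measure $\mu$. In
that case the Birkhoff averages of a continuous function converge uniformly
to its integral \cite[Theorem 6.19]{Wal}. A \emph{subshift} is a closed
shift-invariant subset of $\mathcal A^\ZZ$, with $\mathcal A\subset\RR$
finite and $(T\omega)(n)=\omega(n+1)$. For subshifts we always take
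$f(\omega)=\omega(0)$. A subshift is \emph{aperiodic} if it contains no
periodic sequence.

Vectors carry the Euclidean norm and matrices the operator norm. Each
$A\in\SL$ maps some orthonormal basis to orthogonal vectors of lengths
$\|A\|$ and $1/\|A\|$. In particular $\|A^{-1}\|=\|A\|\geq1$.

For $E\in\RR$ put
\[
M^E(\omega)=\begin{pmatrix}E-f(T\omega)&-1\\1&0\end{pmatrix}.
\]
The transfer matrices $M^E(n,\omega)$, $n\in\ZZ$, are determined by
$M^E(1,\omega)=M^E(\omega)$ and
\[
M^E(m+n,\omega)=M^E(n,T^m\omega)M^E(m,\omega),\qquad m,n\in\ZZ.
\]
We omit $E$ when it is fixed. For a sequence $u$ we write
$U(k)=(u(k+1),u(k))^t$. Then $u$ solves the difference equation
$H_\omega u=Eu$ if and only if $U(k)=M(k,\omega)U(0)$ for all $k$.

For $n\geq1$ let $L_n(\omega)=\log\|M(n,\omega)\|$. These functions are
nonnegative and \emph{subadditive}, that is,
$L_{m+n}\leq L_m+L_n\circ T^m$. Maxima and minima of $L_n$ are taken over
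$\Omega$. The \emph{Lyapunov exponent} is
\[
\gamma(E)=\inf_{m\geq1}\gamma_m(E),\qquad\text{where}\quad
\gamma_m(E)=\frac1m\int L_m\,d\mu .
\]
Each $\gamma_m$ is continuous in $E$. By Kingman's theorem, $\gamma(E)$ is
also the almost sure limit of $L_n/n$, which is the definition used in
\cite{Len}.

\begin{definition}
$M^E$ is \emph{uniform} if $L_n/n\to\gamma(E)$ uniformly on $\Omega$.
\end{definition}

Including $n\to-\infty$ changes nothing, as
$\|M(-n,\omega)\|=\|M(n,T^{-n}\omega)\|$.

\begin{theorem}[Lenz \cite{Len}]\label{main}
For a strictly ergodic system and a continuous $f$, these statements are
equivalent:
\begin{itemize}
\item[(i)] $M^E$ is uniform for all $E\in\RR$.
\item[(ii)] $\Sigma=\zeros$.
\end{itemize}
If they hold, $\gamma$ is continuous on $\RR$. If they hold and $\Omega$ is
an aperiodic subshift, $\Sigma$ is a Cantor set of Lebesgue measure zero.
\end{theorem}

This is the main theorem of \cite{Len}, including its extension beyond
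subshifts. For the last sentence only, we quote the same external result as
\cite{Len} does.

\begin{kotani}[\cite{Kot}]
Let $\mathcal A\subset\RR$ be finite and let $\mu$ be an ergodic probability
measure on $\mathcal A^\ZZ$ which gives no mass to periodic sequences. Then
$\zeros$ has Lebesgue measure zero.
\end{kotani}

The same tools verify (i) for the usual examples. Let $\calw$ be the set of
finite words occurring in a subshift. Write $|w|$ for the length of $w$,
$\sharp_v(w)$ for the number of occurrences of $v$ in $w$, and $[w]$ for the
set of $\omega$ with $\omega(1)\ldots\omega(|w|)=w$. Consider the condition
of positive weights from \cite{Len} and Boshernitzan's condition \cite{Bos}:
\begin{itemize}
\item[(PW)] For some $C>0$, all $v\in\calw$ satisfy
$\liminf_{|w|\to\infty}\sharp_v(w)/|w|\geq C/|v|$.
\item[(B)] $\Omega$ is minimal, and there are an ergodic probability measure
$\nu$, a number $C\in(0,1]$ and infinitely many $l$ such that
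$\nu[w]\geq C/l$ for all $w\in\calw$ of length $l$.
\end{itemize}
Under (PW) every word occurs in all long words, and Birkhoff's theorem gives
$\nu[v]\geq C/|v|$ for each ergodic $\nu$. So (PW) implies (B).

\begin{theorem}[\cite{Len,Len2} for (PW), \cite{Bos,DL} for (B)]
\label{examples}
A subshift satisfying {\rm(B)} is strictly ergodic, and $M^E$ is uniform for
all $E\in\RR$.
\end{theorem}

\begin{coro}
For an aperiodic subshift satisfying {\rm(PW)} or {\rm(B)}, the spectrum is a
Cantor set of Lebesgue measure zero.
\end{coro}

\section{Key results}\label{key}

In this section $(\Omega,T)$ is strictly ergodic. We first recall a well-known
averaging lemma (cf.\ \cite{KW,Fur}), with its proof.

\begin{lemma}\label{average}
Let $(g_n)_{n\geq1}$ be a subadditive sequence of continuous functions on
$\Omega$. Then, for each $m\geq1$,
\[
\limsup_{n\to\infty}\frac1n\max g_n\leq\frac1m\int g_m\,d\mu.
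\]
\end{lemma}

\begin{proof}
Let $R=\max_{r\leq m}\|g_r\|_\infty$ and $n>m$. For $1\leq j\leq m$ write
$n=j+lm+r$ with $1\leq r\leq m$. Subadditivity gives
$g_n\leq2R+\sum_{i=0}^{l-1}g_m\circ T^{j+im}$. Averaging over $j$, we get
\[
g_n\leq2R+\frac1m\sum_{k=1}^{n-m-1}g_m\circ T^k.
\]
Divide by $n$ and use the uniform convergence of Birkhoff averages.
\end{proof}

Next come the two facts announced in the introduction. As $H_\omega$ is
self-adjoint, $\operatorname{dist}(E,\Sigma)$ is the largest $d\geq0$ with
\begin{equation}\label{gap}
d\,\|u\|\leq\|(H_\omega-E)u\|\qquad\text{for all }u\in\ell^2(\ZZ).
\end{equation}
As $H_\omega-E$ is real, it suffices to test this on real $u$.

\begin{lemma}\label{criterion}
If $\min L_{2n}\geq\max L_n+\log3$ for a single $n\geq1$, then
$E\notin\Sigma$.
\end{lemma}

\begin{proof}
Let $A,B\in\SL$, let $x,e\in\RR^2$ be unit vectors, and write
$Ae=\alpha x+\beta x^\perp$ with a unit vector $x^\perp$ orthogonal to $x$.
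Then $|\alpha|\leq\|A\|$ and
$|\beta|=|\det(x,Ae)|=|\det(A^{-1}x,e)|\leq\|A^{-1}x\|$. Applying $B$ and
maximizing over $e$, we find
\[
\|BA\|\leq\|A\|\,\|Bx\|+\|B\|\,\|A^{-1}x\|.
\]
For $A=M(n,T^{-n}\omega)$ and $B=M(n,\omega)$ the hypothesis now yields
\begin{equation}\label{expansion}
3\|x\|\leq\|M(n,\omega)x\|+\|M(-n,\omega)x\|
\qquad\text{for all }x\in\RR^2,\ \omega\in\Omega.
\end{equation}

Let $u\in\ell^2(\ZZ)$ be real and $h=(H_\omega-E)u$, so that
\[
U(k)=M(T^{k-1}\omega)U(k-1)+(h(k),0)^t.
\]
Iterating $n$ times in either direction shows that $M(\pm n,T^k\omega)U(k)$
differs from $U(k\pm n)$ by at most $K\sum_{|j|\leq n}|h(k+j)|$, where
$K=\max_\Omega\|M(\cdot)\|^n$. So \eqref{expansion}, applied at $T^k\omega$,
gives
\[
3\|U(k)\|\leq\|U(k+n)\|+\|U(k-n)\|+2K\sum_{|j|\leq n}|h(k+j)|.
\]
Take $\ell^2$-norms in $k$. The three terms containing $U$ contribute $3$,
$1$ and $1$ times $\sqrt2\,\|u\|$. Hence
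$\sqrt2\,\|u\|\leq2K(2n+1)\|h\|$, and \eqref{gap} holds with some $d>0$.
\end{proof}

\begin{lemma}\label{additive}
Let $d=\operatorname{dist}(E,\Sigma)>0$ and $c(E)=2\log(3+3/d)$. Then, for
all $m,n\geq1$,
\[
\text{\rm(a)}\quad L_{m+n}\geq L_m+L_n\circ T^m-c(E),
\qquad\qquad
\text{\rm(b)}\quad L_{2n}\geq\log(d\sqrt n/2).
\]
\end{lemma}

\begin{proof}
Fix $\omega$, and let $A=M(m,T^{-m}\omega)$ and $B=M(n,\omega)$. For a
solution $u$ of $H_\omega u=Eu$ put
$r_k(u)=u(k)\delta_{k+1}-u(k+1)\delta_k$, a vector of norm $\|U(k)\|$. The
equation at the site $k$ says that
\[
(H_\omega-E)(u(k)\delta_k)=r_k(u)-r_{k-1}(u).
\]
Given $x,y\in\CC^2$, let $u$ and $v$ be the solutions with $U(0)=x$ and
$V(0)=y$. Let $\phi$ equal $u$ on $(-m,0]$, equal $v$ on $(0,n]$, and vanish
elsewhere. By telescoping,
$(H_\omega-E)\phi=r_0(u-v)-r_{-m}(u)+r_n(v)$. So \eqref{gap} gives
\begin{equation}\label{glue}
d\,\|\phi\|\leq\|x-y\|+\|A^{-1}x\|+\|By\|.
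\end{equation}

(a) Put $q=\|BA\|/(\|A\|\|B\|)\leq1$. Take a real unit vector $x$ with
$\|A^{-1}x\|=1/\|A\|$. Let $y$ be its orthogonal projection onto a line that
$B$ contracts most. Then $\|By\|\leq1/\|B\|$ and
\[
\|B\|\,\|x-y\|\leq\|Bx\|\leq\|BA\|\,\|A^{-1}x\|=q\,\|B\|.
\]
Thus $\|x-y\|\leq q\leq\sqrt q$. From $\|B\|\leq\|BA\|\|A\|$ and
$\|A\|\leq\|B\|\|BA\|$ we see that $1/\|A\|$ and $1/\|B\|$ are also at most
$\sqrt q$. Finally, $(\phi(1),\phi(0))=(y_1,x_2)$, so
$\|\phi\|\geq1-\|x-y\|$. Now \eqref{glue} gives
$d(1-\sqrt q)\leq3\sqrt q$. Hence $q\geq(1+3/d)^{-2}\geq e^{-c(E)}$, which is
(a) at the point $T^{-m}\omega$.

(b) Use \eqref{glue} with $x=0$, $y=(1,i)^t$ and $2n$ in place of $n$. Here
$\|V(k)\|^2$ is the sum of the squares of the entries of $M(k,\omega)$, which
is at least $2\det M(k,\omega)=2$. So
$\|\phi\|^2=\sum_{j=1}^n\|V(2j-1)\|^2\geq2n$, and
$d\sqrt n\leq1+\|M(2n,\omega)\|\leq2\|M(2n,\omega)\|$.
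\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{average} shows that, for every $E$,
\begin{equation}\label{upper}
\limsup_{n\to\infty}\frac1n\max L_n\leq\gamma(E).
\end{equation}

\emph{Step 1. If $\gamma(E)=0$, then $M^E$ is uniform and $\gamma$ is
continuous at $E$.}
Uniformity follows from \eqref{upper} and $L_n\geq0$. Continuity holds
because $\gamma=\inf\gamma_m$ is upper semicontinuous and nonnegative.

\emph{Step 2. If $E\notin\Sigma$, then $M^E$ is uniform, $\gamma(E)>0$, and
$\gamma$ is continuous at $E$.}
By Lemma \ref{additive}(a), the sequence $c(E)-L_n$ is subadditive. Applying
Lemma \ref{average} to it and using \eqref{upper}, we get, for every $m$,
\begin{equation}\label{sandwich}
\gamma_m(E)-\frac{c(E)}m\leq\liminf_{n\to\infty}\frac{\min L_n}n
\leq\limsup_{n\to\infty}\frac{\max L_n}n\leq\gamma(E)\leq\gamma_m(E).
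\end{equation}
Letting $m\to\infty$ proves uniformity. By Lemma \ref{additive}(b), the left
side is positive for large even $m$, so $\gamma(E)>0$. As $c$ is locally
bounded on the open set $\RR\setminus\Sigma$, the continuous functions
$\gamma_m$ converge to $\gamma$ locally uniformly there.

\emph{Step 3. If $M^E$ is uniform and $\gamma(E)>0$, then $E\notin\Sigma$.}
Indeed, $\min L_{2n}-\max L_n=n\gamma(E)+o(n)$ tends to infinity, so Lemma
\ref{criterion} applies.

By Step 2, every zero of $\gamma$ lies in $\Sigma$. Under (i), Step 3 gives
the reverse inclusion, hence (ii). Under (ii), each energy is covered by
Step 1 or Step 2, which gives (i) and the continuity of $\gamma$.

Suppose finally that (ii) holds for an aperiodic subshift. By Kotani's
theorem the compact set $\Sigma$ has measure zero, hence empty interior. It
remains to exclude isolated points, for which we recall Pastur's argument
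\cite{Pas}. If $E$ were isolated, the spectral projection $P_\omega$ of
$H_\omega$ for $\{E\}$ would be nonzero, and of rank at most two because the
difference equation has order two. The function
$p(\omega)=\langle\delta_0,P_\omega\delta_0\rangle\geq0$ would be continuous,
as the indicator function of $\{E\}$ is a uniform limit of polynomials on
$\Sigma$. Integrating
$\sum_{k\in\ZZ}p(T^k\omega)=\operatorname{tr}P_\omega\in\{1,2\}$ gives a
contradiction, since the integral of the left side is $0$ or $\infty$.
\end{proof}

The rest of this section concerns Theorem \ref{examples} only. Assume (B).
Call $n$ \emph{good} if $n=\lfloor l/4\rfloor$ for one of the lengths
$l\geq4$ in (B). Every word of length $4n$ then extends to one of length
$l\leq8n$, so its cylinder has measure at least $C/(8n)$.

\begin{lemma}\label{words}
Let $F:\calw\to\RR$ vanish on the empty word and satisfy
$F(vw)\leq F(v)+F(w)$ for $vw\in\calw$. Put
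$F_j(\omega)=F(\omega(1)\ldots\omega(j))$, and suppose that
$F_j/j\to\Lambda\in\RR$ holds $\nu$-almost surely. Then
$\min_{|w|=2n}F(w)\geq2n\Lambda-o(n)$ along good $n$.
\end{lemma}

\begin{proof}
Let $n$ be good, $|w|=2n$ and $S=\bigcup_{0\leq k<2n}T^{-k}[w]$. We claim that
$\nu(S)\geq C/4$. This is clear if $S=\Omega$. Otherwise take
$\omega\notin S$ and, by minimality, the least $j\geq1$ with
$T^{-j}\omega\in[w]$. The word $w'$ of length $4n$ with
$T^{-j}\omega\in[w']$ contains $w$ as a prefix and nowhere else. So the sets
$T^{-k}[w']$, $0\leq k<2n$, are disjoint subsets of $S$, and the claim
follows.

Given $\varepsilon>0$, choose $R$ so large that the set
\[
G=\{\omega:|F_j(\omega)-j\Lambda|\leq\varepsilon j+R\text{ for all }j\geq0\}
\]
has measure greater than $1-C/4$. This choice does not depend on $n$ or $w$.
There are then $0\leq k<2n$ and $\omega\in G\cap T^{-k}[w]$, and
\[
F(w)\geq F_{k+2n}(\omega)-F_k(\omega)\geq2n\Lambda-6\varepsilon n-2R.
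\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Birkhoff's theorem and Lemma \ref{words} for $F=-\sharp_v$ give
$\sharp_v(w)\leq2n\,\nu[v]+o(n)$, uniformly over words $w$ of length $2n$
with $n$ good. Integrating against any invariant probability measure $\nu'$,
we obtain $\nu'[v]\leq\nu[v]$. Both sides sum to one over the words of a
given length, so $\nu'=\nu$. Thus $\Omega$ is strictly ergodic.

Now let $F(w)$ be the value of $L_{|w|}$ on $[w]$. Here $\Lambda=\gamma(E)$
by Kingman's theorem. Lemma \ref{words} and \eqref{upper} give
$\min L_{2n}-\max L_n\geq n\gamma(E)-o(n)$ along good $n$. By Lemma
\ref{criterion}, $\gamma(E)>0$ implies $E\notin\Sigma$. So Step 1 or Step 2
above applies at every energy.
\end{proof}

\section{Further discussion}\label{further}

The proofs through uniform hyperbolicity have to show that the most
contracted directions converge, and that the limits are invariant,
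continuous, distinct and exponentially contracted. They then pass from these
directions to the spectrum and back, by Green functions or generalized
eigenfunctions. Continuity of $\gamma$ needs a further argument, taken from
\cite{Fur} or from subharmonicity and the Thouless formula. Here Lemmas
\ref{criterion} and \ref{additive} replace all of these steps, and each of
them involves only two matrices at a time. The averaging lemma and Kotani's
theorem are common to both approaches.

Nothing is lost on the spectral side. Steps 2 and 3 give the known pointwise
statement that $E\notin\Sigma$ if and only if $M^E$ is uniform with
$\gamma(E)>0$. Moreover, \eqref{sandwich} provides the explicit rate
\[
0\leq\gamma_m(E)-\gamma(E)\leq
\frac2m\log\Bigl(3+\frac3{\operatorname{dist}(E,\Sigma)}\Bigr),
\qquad E\notin\Sigma.
\]
We do not recover the structure theory of general cocycles in
\cite{Fur,Len3}, which Theorem \ref{main} does not require.

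Both theorems above are known, and the ingredients of our proof have
precedents.
\begin{itemize}
\item Comparing $\|BA\|$ with $\|A\|$ and $\|B\|$ at one scale is the idea of
the avalanche principle of Goldstein and Schlag \cite{GS}. It was applied to
uniformity in \cite{DL,DL2}, and \cite{Zha} shows that its hypotheses imply
uniform hyperbolicity. Lemma \ref{criterion} draws only a spectral
conclusion, and so avoids estimating long products.
\item Inequality \eqref{expansion} is a form of uniform expansivity. Eisenberg
and Hedlund \cite{EH,Hed} showed that this property of an operator is
equivalent to the absence of approximate point spectrum on the unit circle.
The second half of the proof of Lemma \ref{criterion} follows that principle.
\item Cutting off solutions to make test vectors is the classical device
behind Schnol's theorem (cf.\ \cite[Section 3]{DFLY}). Almost additivity of
the logarithm of the norm is a known consequence of a dominated splitting;
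see \cite{BKM}, which also studies the converse. Lemma \ref{additive} obtains
it directly from \eqref{gap}.
\item The bound on $\nu(S)$ in Lemma \ref{words} is a version of condition
(B$'$) of \cite{DL}, and testing against a typical point is also taken from
there. The passage from good scales to all scales, done in \cite{DL} with the
avalanche principle, goes here through the spectrum.
\end{itemize}
What we have not found in earlier work is the use of the pair of Lemmas
\ref{criterion} and \ref{additive} to prove Theorem \ref{main} without an
invariant splitting.

\end{document}
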